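\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{url,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pset}[1]{\left(#1\right)}
\newcommand{\bset}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\pd}{\partial}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the gap comparison in spheres]{A Short Proof of the Fundamental Gap Comparison for Convex Domains in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
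\keywords{spectral gap, log-concavity, two-point maximum principle}
\subjclass[2020]{35P15, 35B50, 58J50}

\begin{document}

\begin{abstract}
By work of Seto--Wang--Wei and He--Wei, the Dirichlet fundamental gap of a strictly convex domain of diameter $D<\pi$ in the unit sphere is bounded below by the gap of a model operator on an interval of length $D$. We give a short, self-contained proof of this theorem and of the log-concavity estimate behind it, valid for all convex domains of diameter less than $\pi$. The main observation is that the logarithmic gradient of the first eigenfunction, viewed in the ambient Euclidean space, satisfies a simple linear system. No Jacobi fields, parabolic equations or stochastic calculus are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sph^n$ be the unit sphere in $\Real^{n+1}$. In this paper a \emph{convex domain} is a nonempty open set $\Omega\subset\sph^n$ of diameter less than $\pi$ which contains the minimizing geodesic between any two of its points. We write $0<\lambda_0<\lambda_1\leq\cdots$ for the Dirichlet eigenvalues of the Laplacian on $\Omega$, and $\phi_0>0,\phi_1,\ldots$ for corresponding eigenfunctions. The \emph{fundamental gap} of $\Omega$ is $\lambda_1-\lambda_0$.

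For a convex Euclidean domain of diameter $D$, B.~Andrews and J.~Clutterbuck \cite{AC} proved the sharp bound $\lambda_1-\lambda_0\geq 3\pi^2/D^2$, and L.~Ni \cite{Ni} found an elliptic proof. On the sphere, S.~Seto, L.~Wang and G.~Wei \cite{SWW} compared the gap with that of a one-dimensional model when $D\leq\pi/2$. C.~He and G.~Wei \cite{HW} then reached the full range $D<\pi$. Our purpose is to give a simple proof of their theorem.

\begin{thm}\label{thm:gap}
Let $\Omega\subset\sph^n$ be a convex domain of diameter $D<\pi$, and let $\mu_0<\mu_1$ be the first two Dirichlet eigenvalues of
\begin{equation}\label{eqn:model}
\frac{d^2}{ds^2}-(n-1)\tan(s)\frac{d}{ds}\qquad\text{on } [-D/2,D/2].
\end{equation}
Then
\begin{equation}\label{eqn:gap}
\lambda_1-\lambda_0\geq\mu_1-\mu_0.
\end{equation}
Moreover, $\mu_1-\mu_0\geq 3\pi^2/D^2$ when $n\geq3$.
\end{thm}

\begin{cor}
If $n\geq3$, every convex domain in $\sph^n$ of diameter $D<\pi$ has $\lambda_1-\lambda_0\geq3\pi^2/D^2$.
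\end{cor}

\begin{rem}
\begin{enumerate}[(a)]
\item The theorem is stated in \cite{HW} for strictly convex domains. We assume neither strict convexity nor smoothness of the boundary.
\item The corollary is also true for $n=2$; see Dai--Seto--Wei \cite{DSW}, where a different model is used. For Schr\"odinger operators, which we do not treat, see \cite{CWY}.
\end{enumerate}
\end{rem}

The difficulty lies in the following estimate, also due to \cite{SWW} for $D\leq\pi/2$ and to \cite{HW} for $D<\pi$.

\begin{thm}\label{thm:logconcavity}
Let $\Omega$ be as in Theorem \ref{thm:gap}, and let $\tilde\phi_0>0$ be a first Dirichlet eigenfunction of \eqref{eqn:model}. If $\gamma:[-s,s]\to\Omega$ is the unit speed minimizing geodesic from $x$ to $y\neq x$, then
\begin{equation}\label{eqn:logconcavity}
\bset{\nabla\log\phi_0(y),\gamma'(s)}-\bset{\nabla\log\phi_0(x),\gamma'(-s)}\leq 2(\log\tilde\phi_0)'(s).
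\end{equation}
\end{thm}

In \cite{SWW}, the left side of \eqref{eqn:logconcavity} is differentiated twice along variations of $\gamma$, by means of Jacobi fields. The elliptic maximum principle obtained there applies only for $D\leq\pi/2$. To go further, \cite{HW} constructs initial moduli of concavity, solves a nonlinear parabolic equation with these data, and proves convergence of the solutions. The work closest to ours is that of Cho--Wei--Yang \cite{CWY}. They remove the parabolic analysis by using a reflection coupling of diffusions, together with the Jacobi field formulas and a boundary lemma of \cite{SWW}.

We work in $\Real^{n+1}$ instead. The Cartesian components of $X=\nabla\log\phi_0$ satisfy the linear system
\[
LX=(n-2)X+2\lambda_0z,\qquad L=\Delta+2\nabla_X,
\]
where $z$ is the position vector. We pair $X(y)-X(x)$ with the direction of the \emph{chord} from $x$ to $y$. This has two effects. First, the direction of the chord stays constant when $x$ and $y$ move as mirror images of each other, so its second variation is never needed. Second, the left side of \eqref{eqn:logconcavity} gets multiplied by $\cos s$. With this factor, the zeroth order term in the maximum principle has the right sign for every $D<\pi$; see \eqref{eqn:key}. To our knowledge, this use of the linear system and the chord is new.

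The rest of the plan comes from earlier work. The route from a modulus of concavity to the gap is that of \cite{AC}, and Propositions \ref{prop:logconcavity} and \ref{prop:gap} are modeled on Ni's Euclidean arguments \cite[Sections 2 and 5]{Ni}. The quotient $\phi_1/\phi_0$ and its Neumann condition go back to Singer--Wong--Yau--Yau \cite{SWYY}. Our two-point operator is the generator of the mirror coupling of Kendall and Cranston \cite{Kendall,Cranston}, which was applied to the gap in \cite{GLL,CWY}. We use no result of these papers. We rely only on Bochner's formula, the min-max principle, Sturm's oscillation theorem, Hopf's lemma and standard elliptic regularity \cite{GT}.

\smallskip

Section 2 contains the preliminaries and an outline. The two computations on which everything rests are in Section 3. Section 4 proves the log-concavity estimate on a class of smooth domains, and Section 5 completes the proofs of both theorems. Appendix A treats the gap of the model.

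\section{Preliminaries and outline of the proof}

If $n=1$, then $\Omega$ is the model interval. In that case \eqref{eqn:gap} is an equality, and \eqref{eqn:logconcavity} is the elementary inequality $\tan b-\tan a\geq2\tan\frac{b-a}{2}$ for $-\frac\pi2<a<b<\frac\pi2$. From now on $n\geq2$, and $D\in(0,\pi)$ is fixed.

\subsection{Chords}
Tangent vectors to $\sph^n$ are regarded as vectors of $\Real^{n+1}$. For a unit vector $e$, the height function $h_e(z)=\bset{z,e}$ on $\sph^n$ satisfies
\begin{equation}\label{eqn:height}
\nabla h_e=e-h_ez,\qquad \abs{\nabla h_e}^2=1-h_e^2,\qquad \nabla^2h_e=-h_e\,g,\qquad \Delta h_e=-nh_e,
\end{equation}
where $g$ is the round metric. To distinct, non-antipodal points $x,y$ we associate
\[
s=\frac{d(x,y)}{2},\qquad h=\frac{\abs{y-x}}{2}=\sin s,\qquad e=\frac{y-x}{\abs{y-x}},
\]
and the unit speed minimizing geodesic $\gamma:[-s,s]\to\sph^n$ from $x$ to $y$. Since $\gamma(t)=\cos t\,\gamma(0)+\sin t\,e$, we have $\bset{y,e}=h=-\bset{x,e}$ and
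\begin{equation}\label{eqn:chord}
e=\cos t\,\gamma'(t)+\sin t\,\gamma(t).
\end{equation}

\subsection{The model}
Let $\tilde\phi_0,\tilde\phi_1$ be the first two Dirichlet eigenfunctions of \eqref{eqn:model}. By symmetry and Sturm's theorem, $\tilde\phi_0$ is even, $\tilde\phi_1$ is odd, and both may be taken positive on $(0,D/2)$. On functions of the latitude $s=\arcsin h_e$, the Laplacian of $\sph^n$ is the operator \eqref{eqn:model}. Thus $\tilde\phi_i(s)$ is a Dirichlet eigenfunction, with eigenvalue $\mu_i$, of the zone
\[
\Sigma_e=\set{z\in\sph^n:\abs{\bset{z,e}}<\sin(D/2)}.
\]
Since $\tilde\phi_0$ is positive, $\mu_0>0$ is the first eigenvalue of $\Sigma_e$.

Put $\psi=(\log\tilde\phi_0)'$, and define two smooth functions of $h=\sin s\in[0,\sin(D/2))$:
\[
\tilde\zeta(h)=\psi(s)\cos s,\qquad \tilde w(h)=\frac{\tilde\phi_1(s)}{\tilde\phi_0(s)}.
\]
Both vanish at $h=0$. Primes on $\tilde\zeta$ and $\tilde w$ denote derivatives in $h$. The next two lemmas are variants of facts in \cite[Section 2 and Lemma 3.12]{SWW}.

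\begin{lem}\label{lem:signs}
On $[0,\sin(D/2))$ we have $\tilde\zeta'<0$ and $\tilde w'>0$.
\end{lem}
\begin{proof}
Since $(\tilde\phi_0'\cos^{n-1}s)'=-\mu_0\tilde\phi_0\cos^{n-1}s<0$ and $\tilde\phi_0'(0)=0$, we have $\psi\leq0$ on $[0,D/2)$. The equation $\psi'=-\mu_0-\psi^2+(n-1)\psi\tan s$ then gives
\[
\tilde\zeta'(h)=\psi'-\psi\tan s=-\mu_0-\psi^2+(n-2)\psi\tan s<0.
\]
The Wronskian $J=(\tilde\phi_0\tilde\phi_1'-\tilde\phi_1\tilde\phi_0')\cos^{n-1}s$ satisfies
\begin{equation}\label{eqn:J}
J'=-(\mu_1-\mu_0)\tilde\phi_0\tilde\phi_1\cos^{n-1}s,\qquad J(D/2)=0.
\end{equation}
Hence $J>0$ on $[0,D/2)$, which means $\tilde w'>0$.
\end{proof}

\begin{lem}\label{lem:lambda0}
If $\diam\Omega<D$, then $\lambda_0\geq\mu_0$.
\end{lem}
\begin{proof}
Choose $x,y\in\overline\Omega$ with $2s=d(x,y)=\diam\Omega$. For $z\in\Omega$, both $\bset{z,x}$ and $\bset{z,y}$ lie in $[\cos2s,1]$. Therefore $\abs{\bset{z,e}}\leq(1-\cos2s)/(2\sin s)=\sin s$. So $\Omega\subset\Sigma_e$, and domain monotonicity applies.
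\end{proof}

\subsection{Regular domains}
\begin{defn}
A convex domain $\Omega$ is \emph{regular} if $\Omega=\set{\rho<0}$, where $\rho$ is a smooth function with $\nabla^2\rho\geq g$, defined on a convex domain containing $\overline\Omega$.
\end{defn}

Let $\Omega$ be regular. Since $\rho$ is strictly convex along geodesics,
\begin{equation}\label{eqn:transversal}
\bset{\nabla\rho(y),\gamma'(s)}>0\qquad\text{for } x\in\overline\Omega,\ y\in\pd\Omega,\ x\neq y.
\end{equation}
In particular $\nabla\rho\neq0$ on $\pd\Omega$, and $\pd\Omega$ is smooth. The eigenfunctions are then smooth on $\overline\Omega$ and vanish on $\pd\Omega$, so each $\phi_i/\rho$ extends smoothly to $\overline\Omega$. By Hopf's lemma $\phi_0/\rho$ has no zero there. Consequently
\begin{equation}\label{eqn:factor}
\phi_0=-a\rho\quad\text{with } 0<a\in C^\infty(\overline\Omega),\qquad\text{and}\qquad w:=\phi_1/\phi_0\in C^\infty(\overline\Omega).
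\end{equation}

\begin{lem}\label{lem:exhaustion}
Every compact subset $K$ of a convex domain $\Omega$ lies in a regular domain $\Omega'\subset\Omega$ with $\diam\Omega'<\diam\Omega$.
\end{lem}
\begin{proof}
We may assume $K\neq\emptyset$. The cone $\set{tz:t>0,\,z\in\Omega}$ is open and convex. Cover $K$ by the interiors of finitely many $(n+1)$-simplices lying in it. Their vertices generate a polyhedral cone, whose interior meets $\sph^n$ in a convex domain
\[
P=\set{h_{e_1}>0,\ldots,h_{e_N}>0},\qquad K\subset P\subset\Omega.
\]
The function $\rho=-c-\sum_i\log h_{e_i}$ tends to $+\infty$ at $\pd P$, and $\nabla^2\rho\geq g$ by \eqref{eqn:height}. For large $c$, the domain $\Omega'=\set{\rho<0}$ is regular and contains $K$. Its closure lies in $\Omega$, so a geodesic realizing its diameter can be prolonged inside $\Omega$.
\end{proof}

\subsection{Outline of the proof}
We first work on a regular domain with $\diam\Omega<D$. This keeps $h$ away from $\sin(D/2)$, where $\tilde\zeta$ is singular.
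\begin{enumerate}[(I)]
\item We define a degenerate elliptic operator $\LL$ on functions of two points, and evaluate it on three kinds of functions (Section 3).
\item The maximum principle for $\LL$ gives \eqref{eqn:logconcavity} (Section 4).
\item A second application gives \eqref{eqn:gap}, and an exhaustion extends both estimates to all convex domains (Section 5).
\end{enumerate}

\section{A linear system and the two-point operator}

\begin{lem}\label{lem:linear}
Let $u>0$ solve $\Delta u=-\lambda u$ on an open subset of $\sph^n$. Put $X=\nabla\log u$ and $Lf=\Delta f+2\bset{X,\nabla f}$. Then for every constant unit vector $e$,
\[
L\bset{X,e}=(n-2)\bset{X,e}+2\lambda h_e.
\]
\end{lem}
\begin{proof}
Let $v=\log u$ and $f=\bset{X,e}=\bset{\nabla v,\nabla h_e}$. Bochner's formula, \eqref{eqn:height} and the equation $\Delta v=-\lambda-\abs{X}^2$ give
\begin{align*}
\Delta f&=\bset{\nabla\Delta v,\nabla h_e}+\bset{\nabla v,\nabla\Delta h_e}+2\bset{\nabla^2v,\nabla^2h_e}+2(n-1)f\\
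&=-2\nabla^2v(X,\nabla h_e)-nf+2h_e(\lambda+\abs{X}^2)+2(n-1)f.
\end{align*}
Now add $2\bset{X,\nabla f}=2\nabla^2v(X,\nabla h_e)-2h_e\abs{X}^2$.
\end{proof}

We apply the lemma first to $u=\tilde\phi_0(s)$ on the zone $\Sigma_e$, where $\bset{X,e}=\tilde\zeta(h_e)$. By \eqref{eqn:height}, the operator $L$ then acts on functions of the height as
\[
\tilde LG=(1-h^2)G''+(2\tilde\zeta-nh)G'.
\]
Lemma \ref{lem:linear} and the quotient rule yield
\begin{equation}\label{eqn:modelODE}
\tilde L\tilde\zeta=(n-2)\tilde\zeta+2\mu_0h,\qquad \tilde L\tilde w=-(\mu_1-\mu_0)\tilde w.
\end{equation}

From here on, $\Omega$ is a regular domain with $\diam\Omega<D$, and $X$ and $L$ refer to $u=\phi_0$. On $\hat\Omega=\set{(x,y)\in\Omega\times\Omega:x\neq y}$ define
\[
\zeta(x,y)=\tfrac12\bset{X(y)-X(x),e},\qquad Z(x,y)=\zeta(x,y)-\tilde\zeta(h).
\]
By \eqref{eqn:chord},
\begin{equation}\label{eqn:Z}
Z=\frac{\cos s}{2}\Big(\bset{X(y),\gamma'(s)}-\bset{X(x),\gamma'(-s)}-2\psi(s)\Big).
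\end{equation}
So \eqref{eqn:logconcavity} says exactly that $Z\leq0$.

Given $(x,y)\in\hat\Omega$, let $Rz=z-2\bset{z,e}e$ be the reflection which exchanges $x$ and $y$. For a smooth function $F$ on $\hat\Omega$, set
\[
\LL F(x,y)=\Delta_z\big[F(Rz,z)\big]\Big|_{z=y}+2\,dF_{(x,y)}\big(X(x),X(y)\big),
\]
where $R$ is held fixed as $z$ varies. At a local maximum of $F$ the first term is nonpositive and the second vanishes, so $\LL F\leq0$ there.

\begin{lem}\label{lem:twopoint}
For smooth functions $f$ on $\Omega$ and $G$ on $[0,\sin(D/2))$, the following hold on $\hat\Omega$:
\begin{enumerate}[(a)]
\item $\LL\big[f(y)-f(x)\big]=Lf(y)-Lf(x)$;
\item $\LL\big[G(h)\big]=\tilde LG(h)+2Z\,G'(h)$;
\item $\LL\zeta\geq(n-2)\zeta+2\lambda_0h$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $R$ is an isometry of $\sph^n$.

For the other parts, fix $(x,y)$ with its chord direction $e$. Let $W=X(y)-X(x)$, and let $W^\perp$ be the component of $W$ orthogonal to $e$. We record how the chord changes under the two motions in the definition of $\LL$.
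\begin{itemize}
\item For $z$ near $y$, the pair $(Rz,z)$ has chord $z-Rz=2h_e(z)e$. Its half-length is $h_e(z)$, and its direction is the constant vector $e$.
\item Along $(X(x),X(y))$, the chord $y-x$ has derivative $W$. Its half-length has derivative $\frac12\bset{W,e}=\zeta$, and its direction has derivative $W^\perp/(2h)$.
\end{itemize}
Together with \eqref{eqn:height}, this gives $\LL[G(h)]=(1-h^2)G''-nhG'+2\zeta G'$, which is (b).

For (c), take $f=\bset{X,e}$ with $e$ frozen. Then $\zeta(Rz,z)=\frac12(f(z)-f(Rz))$ for $z$ near $y$. Hence $\LL\zeta$ differs from $\frac12\LL[f(y)-f(x)]$ only by the first order term that comes from the derivative of the direction:
\[
\LL\zeta=\frac12\big(Lf(y)-Lf(x)\big)+\frac{\bset{W,W^\perp}}{2h}=(n-2)\zeta+2\lambda_0h+\frac{\abs{W^\perp}^2}{2h}.
\]
The last equality uses Lemma \ref{lem:linear} and $h_e(y)-h_e(x)=2h$.
\end{proof}

\section{The modulus of log-concavity}

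One inequality controls $Z$ both near the diagonal and near $\pd\Omega$.

\begin{lem}\label{lem:boundary}
There is a constant $C>0$ such that on $\hat\Omega$,
\[
Z(x,y)\leq\frac{s\cos s}{2}\pset{C-\frac1{\abs{\rho(x)}}-\frac1{\abs{\rho(y)}}}.
\]
\end{lem}
\begin{proof}
The function $r=-\rho\circ\gamma$ is positive on $[-s,s]$, and $r''\leq-1$. Taylor's formula at the two endpoints gives
\[
r'(s)\leq\frac{r(s)-r(-s)}{2s}-s,\qquad -r'(-s)\leq\frac{r(-s)-r(s)}{2s}-s.
\]
Dividing by $r(s)$ and $r(-s)$ respectively and adding, we get
\[
\frac{r'(s)}{r(s)}-\frac{r'(-s)}{r(-s)}\leq-\frac{(r(s)-r(-s))^2}{2s\,r(s)r(-s)}-\frac{s}{r(s)}-\frac{s}{r(-s)}\leq-\frac{s}{\abs{\rho(x)}}-\frac{s}{\abs{\rho(y)}}.
\]
Now insert $\log\phi_0=\log(-\rho)+\log a$ into \eqref{eqn:Z}. The term $\log a$ contributes $O(s)$, because its Hessian is bounded. So does $\psi(s)$, because $\psi(0)=0$ and $s\leq\frac12\diam\Omega<D/2$.
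\end{proof}

\begin{prop}\label{prop:logconcavity}
If $\Omega$ is regular and $\diam\Omega<D$, then $Z\leq0$ on $\hat\Omega$.
\end{prop}
\begin{proof}
Suppose that $Z$ takes a value $\delta>0$. By Lemma \ref{lem:boundary}, on the set $\set{Z\geq\delta}$ we have $s\geq2\delta/C$ and $\abs{\rho(x)},\abs{\rho(y)}\geq1/C$. This set is therefore compact, and $Z$ attains a positive maximum in $\hat\Omega$. Lemma \ref{lem:twopoint}(b),(c) and \eqref{eqn:modelODE} give
\begin{equation}\label{eqn:key}
\LL Z\geq\big(n-2-2\tilde\zeta'(h)\big)Z+2(\lambda_0-\mu_0)h.
\end{equation}
At the maximum the left side is nonpositive, while the right side is positive by Lemmas \ref{lem:signs} and \ref{lem:lambda0}. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:gap} and \ref{thm:logconcavity}}

\begin{prop}\label{prop:gap}
If $\Omega$ is regular and $\diam\Omega<D$, then $\lambda_1-\lambda_0\geq\mu_1-\mu_0$.
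\end{prop}
\begin{proof}
The quotient $w=\phi_1/\phi_0$ is nonconstant, is smooth on $\overline\Omega$ by \eqref{eqn:factor}, and satisfies $Lw=-(\lambda_1-\lambda_0)w$. Multiplying this equation by $\phi_0$ and passing to the boundary, where $\nabla\phi_0=-a\nabla\rho$, we find $\bset{\nabla w,\nabla\rho}=0$ on $\pd\Omega$. Since $w$ is Lipschitz, $\tilde w(0)=0$ and $\tilde w'>0$, the number
\[
M=\sup_{\hat\Omega}\frac{w(y)-w(x)}{\tilde w(h)}
\]
is finite and positive. Fix $m\in(0,M)$. The function
\[
F(x,y)=w(y)-w(x)-m\,\tilde w(h)
\]
is continuous on $\overline\Omega\times\overline\Omega$, vanishes on the diagonal, and is positive somewhere. It therefore attains its maximum at a pair $(x,y)$ with $x\neq y$.

If $y\in\pd\Omega$, the derivative of $F(x,\cdot)$ at $y$ in the inward direction $-\nabla\rho$ is
\[
\tfrac12\,m\,\tilde w'(h)\cos s\,\bset{\nabla\rho(y),\gamma'(s)}.
\]
This is positive by \eqref{eqn:transversal}, which contradicts maximality. In the same way $x\notin\pd\Omega$. So $(x,y)\in\hat\Omega$. By Lemma \ref{lem:twopoint}(a),(b) and \eqref{eqn:modelODE}, at this pair we have
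\begin{align*}
0\geq\LL F&=-(\lambda_1-\lambda_0)\big(w(y)-w(x)\big)+m(\mu_1-\mu_0)\tilde w(h)-2mZ\,\tilde w'(h)\\
&\geq\big(m(\mu_1-\mu_0)-M(\lambda_1-\lambda_0)\big)\tilde w(h).
\end{align*}
The second line uses the definition of $M$ and Proposition \ref{prop:logconcavity}. As $\tilde w(h)>0$, we obtain $M(\lambda_1-\lambda_0)\geq m(\mu_1-\mu_0)$. Now let $m\to M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gap} and \ref{thm:logconcavity}]
Let $\Omega$ be any convex domain of diameter $D$. By Lemma \ref{lem:exhaustion} there are regular domains $\Omega_j\subset\Omega$ with $\diam\Omega_j<D$, such that each compact subset of $\Omega$ lies in $\Omega_j$ for all large $j$. Since $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$, the min-max principle gives $\lambda_i(\Omega_j)\to\lambda_i(\Omega)$ for $i=0,1$. So \eqref{eqn:gap} follows from Proposition \ref{prop:gap}. The last assertion of Theorem \ref{thm:gap} is Lemma \ref{lem:modelgap} below.

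The positive $L^2$-normalized first eigenfunctions of $\Omega_j$, extended by zero, form a minimizing sequence for the Rayleigh quotient of $\Omega$. Because $\lambda_0$ is simple, they converge in $L^2$ to the normalized $\phi_0$. By interior elliptic estimates they also converge in $C^1_{\mathrm{loc}}(\Omega)$. Each of them satisfies \eqref{eqn:logconcavity} on $\Omega_j$, by Proposition \ref{prop:logconcavity} and \eqref{eqn:Z}. Letting $j\to\infty$ with $x$ and $y$ fixed proves Theorem \ref{thm:logconcavity}.
\end{proof}

\appendix

\section{The gap of the one-dimensional model}

The following bound is proved in \cite{SWW}. It is also a case of the theorem of Ashbaugh and Benguria \cite{AB} on symmetric single-well potentials. We include a direct proof.

\begin{lem}\label{lem:modelgap}
If $n\geq3$, then $\mu_1-\mu_0\geq3\pi^2/D^2$.
\end{lem}
\begin{proof}
The functions $\varphi_i=\tilde\phi_i\cos^{(n-1)/2}s$ satisfy $\varphi_i''=(V-\mu_i)\varphi_i$, where
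\[
V(s)=\frac{(n-1)(n-3)}{4\cos^2s}-\frac{(n-1)^2}{4}
\]
is nondecreasing on $[0,D/2]$. Let $k=\pi/D$. The function $Q=\varphi_0'\cos ks+k\varphi_0\sin ks$ vanishes at $0$ and at $D/2$, and
\[
Q'=(V-\mu_0+k^2)\varphi_0\cos ks.
\]
So $Q'$ can change sign only from negative to positive, and hence $Q\leq0$ on $[0,D/2]$.

The Wronskian in \eqref{eqn:J} can be written as $J=(\varphi_0\varphi_1)'-2\varphi_1\varphi_0'$, and $J'=-(\mu_1-\mu_0)\varphi_0\varphi_1$. Put $I=\int_0^{D/2}\varphi_0\varphi_1\sin ks\,ds>0$. We integrate by parts twice, using $J(D/2)=0$ and the vanishing of $\varphi_0\varphi_1$ at both endpoints:
\begin{align*}
(\mu_1-\mu_0)I=k\int_0^{D/2}J\cos ks\,ds&=k^2I-2k\int_0^{D/2}\varphi_1\varphi_0'\cos ks\,ds\\
&=3k^2I-2k\int_0^{D/2}\varphi_1Q\,ds\geq3k^2I.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

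\bibitem{AB} M. S. Ashbaugh and R. Benguria, \emph{Optimal lower bound for the gap between the first two eigenvalues of one-dimensional Schr\"odinger operators with symmetric single-well potentials}, Proc. Amer. Math. Soc. \textbf{105} (1989), 419--424.

\bibitem{CWY} G. Cho, G. Wei and G. Yang, \emph{Probabilistic method to fundamental gap problems on the sphere}, Trans. Amer. Math. Soc.; arXiv:2310.02808.

\bibitem{Cranston} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.

\bibitem{DSW} X. Dai, S. Seto and G. Wei, \emph{Fundamental gap estimate for convex domains on sphere --- the case $n=2$}, Comm. Anal. Geom. \textbf{29} (2021); arXiv:1803.01115.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLL} F. Gong, H. Li and D. Luo, \emph{A probabilistic proof of the fundamental gap conjecture via the coupling by reflection}, Potential Anal. \textbf{44} (2016); arXiv:1303.2459.

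\bibitem{HW} C. He and G. Wei, \emph{Fundamental gap of convex domains in the spheres} (with Appendix B by Qi S. Zhang), Amer. J. Math. \textbf{142} (2020), 1161--1191; arXiv:1705.11152.

\bibitem{Kendall} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{Ni} L. Ni, \emph{Estimates on the modulus of expansion for vector fields solving nonlinear equations}, J. Math. Pures Appl. \textbf{99} (2013), 1--16; arXiv:1107.2351.

\bibitem{SWW} S. Seto, L. Wang and G. Wei, \emph{Sharp fundamental gap estimate on convex domains of sphere}, J. Differential Geom. \textbf{112} (2019), 347--389; arXiv:1606.01212.

\bibitem{SWYY} I. M. Singer, B. Wong, S.-T. Yau and S. S.-T. Yau, \emph{An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 319--333.

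\end{thebibliography}

\end{document}
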